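\documentclass[letterpaper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\I}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\newcommand{\msc}{m_{\mathrm{sc}}}
\newcommand{\rsc}{\rho_{\mathrm{sc}}}
\newcommand{\Ht}{\widetilde H}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\title{\scshape A short proof of optimal delocalization\\ for generalized Wigner matrices}
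\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Benigni and Lopatto that all eigenvectors of a generalized Wigner matrix delocalize at the rate $\sqrt{\log N/N}$, in every deterministic direction and with probability $1-N^{-D}$. The same argument gives the sharp constants, with no smoothness assumption on the entries. In place of the eigenvector moment flow, we use a Gaussian change of measure that makes a group of nearby eigenvalues equal, followed by a randomization of signs. The Gaussian component is then removed by comparing a single resolvent entry, so nothing has to be regularized. The only inputs from random matrix theory are the standard isotropic local law and eigenvalue rigidity.
\end{abstract}

\tableofcontents

\section{Introduction}

The eigenstates of a mean-field disordered system are expected to spread their mass almost evenly over all sites. For the Gaussian Orthogonal and Unitary Ensembles (GOE and GUE), this follows from symmetry. A normalized eigenvector $u$ is uniform on the unit sphere of $\R^N$ ($\beta=1$) or $\C^N$ ($\beta=2$). Hence, for any unit vector $q$ in that space and any fixed $a>0$,
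\begin{equation}\label{e:gauss}
\P\big(N|\scp{q}{u}|^2\ge a\log N\big)=N^{-\beta a/2+o(1)},
\end{equation}
and the largest entry of $u$ has order $\sqrt{\log N/N}$.

Benigni and Lopatto \cite{BL} proved that this upper bound on the entries persists for generalized Wigner matrices, which have no rotational symmetry. We show here that their theorem can nevertheless be derived from symmetry, namely that of a small Gaussian component.

\subsection{Main results}

\begin{defn}\label{d:wigner}
A \emph{generalized Wigner matrix} is a real symmetric or complex Hermitian $N\times N$ matrix $H$ whose entries $(h_{ij})_{i\le j}$ are independent and centered, and whose variances $\sigma_{ij}^2=\E|h_{ij}|^2$ and moments satisfy
\[
\sum_{i}\sigma_{ij}^2=1,\qquad \frac cN\le\sigma_{ij}^2\le\frac CN,\qquad \E|\sqrt N h_{ij}|^p\le C_p\quad\text{for all }p\ge1.
\]
We say that $H$ is of \emph{class $\beta=1$} if it is real. We say that it is of \emph{class $\beta=2$} if, for $i<j$, the covariance matrix of $(\Re h_{ij},\Im h_{ij})$ is at least $c/N$ times the identity. We write $\F=\R$ in the first case and $\F=\C$ in the second.
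\end{defn}

The subexponential decay assumed in \cite{BL} implies these moment bounds. We let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $H$, and $u_1,\dots,u_N$ any corresponding orthonormal eigenvectors. The first result is the main theorem of \cite{BL} (Theorem 1.2 there).

\begin{thm}\label{t:rate}
Let $H$ be a generalized Wigner matrix. For each $D>0$ there is a constant $C=C(D)$ such that
\[
\P\bigg(\max_\ell\|u_\ell\|_\infty\ge C\sqrt{\frac{\log N}{N}}\bigg)\le CN^{-D},
\qquad
\sup_{\|q\|=1}\P\bigg(\max_\ell|\scp{q}{u_\ell}|\ge C\sqrt{\frac{\log N}{N}}\bigg)\le CN^{-D}.
\]
\end{thm}

A few more lines give the upper bound in \eqref{e:gauss} with the exact exponent.

\begin{thm}\label{t:tail}
Let $H$ be of class $\beta$, and fix $a,\eps>0$. For $N\ge N_0(a,\eps)$, every index $\ell$ and every unit vector $q\in\F^N$,
\[
\P\big(N|\scp{q}{u_\ell}|^2\ge a\log N\big)\le N^{-\beta a/2+\eps}.
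\]
\end{thm}

Taking union bounds over $1$, $N$ and $N^2$ projections, we obtain the following.

\begin{cor}\label{c:constants}
Let $H$ be of class $\beta$, and fix $\eps>0$. There are $c,C>0$ such that, for every $\ell$ and every unit vector $q\in\F^N$, each of the events
\[
N|\scp{q}{u_\ell}|^2\ge\eps\log N,\qquad
N\|u_\ell\|_\infty^2\ge\Big(\frac2\beta+\eps\Big)\log N,\qquad
N\max_k\|u_k\|_\infty^2\ge\Big(\frac4\beta+\eps\Big)\log N
\]
has probability at most $CN^{-c}$.
\end{cor}

This contains the other two main results of \cite{BL}, Theorems 1.3 and 1.4, and removes the smoothness hypothesis from the latter. The constants for $\beta=2$ require some nondegeneracy condition on the entries, since a real symmetric matrix is also Hermitian. Theorem \ref{t:rate} requires none, and we prove it without one.

\subsection{Background}

Delocalization up to a power of $\log N$ was first obtained by Erd\H{o}s, Schlein and Yau \cite{ESY1} from a local semicircle law. Vu and Wang \cite{VW} reached the optimal rate in the bulk for bounded entries. For generalized Wigner matrices, the isotropic local law \cite{BEKYY} gives $N|\scp{q}{u_\ell}|^2\le N^\eps$ for every $\eps>0$. The content of Theorem \ref{t:rate} is the replacement of $N^\eps$ by $C\log N$.

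The proof in \cite{BL} bounds growing moments along the eigenvector moment flow of Bourgade and Yau \cite{BY}. It then compares regularized eigenvectors, which are built from regularized eigenvalues and controlled by level repulsion estimates throughout the spectrum. The bound on the whole eigenbasis with the sharp constant uses the reverse heat flow.

The closest later work is that of Osman \cite{Osman}. For Wigner matrices with equal variances, he determines the tail of $\|u_\ell\|_\infty$ more precisely than we do, and proves Gumbel laws. In particular, the last two bounds of Corollary \ref{c:constants} are known in that case. His proof combines the regularization of \cite{BL} with partial diagonalization, supersymmetric integrals and the homogenization of Dyson Brownian motion. Gumbel laws are also proved in \cite{BBS} at the edge, and in \cite{BL26} through a new analysis of the Dyson vector flow. Cipolloni and Landon \cite{CL} obtain the optimal rate for non-Hermitian matrices by proving local laws on short scales along a flow. We use no result from \cite{BL} or from these papers.

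\subsection{Proof strategy}

We keep the usual three steps, but apply them to the single observable
\[
X_E=\Im\scp{q}{(H-E-\I/N)^{-1}q},
\]
where the energy $E$ is deterministic. The imaginary part $1/N$ is the same in the bulk and at the edge. When $|E-\lambda_\ell|\le\eps/N$, we have $X_E\ge(1-\eps)N|\scp{q}{u_\ell}|^2$, so it suffices to bound the upper tail of $X_E$.

\paragraph{Step 1: A priori estimates.}
We quote the isotropic local law and rigidity. We also prove that an interval of length $1/N$ holds $o(\log N)$ eigenvalues with overwhelming probability. This weak bound takes the place of level repulsion. Its proof is a version of the Schur complement argument of \cite{ESY1,ESY2}.

\paragraph{Step 2: Symmetries of a Gaussian perturbation.}
Consider $A+\sqrt tW$, where $W$ is a GOE matrix, and work in an eigenbasis of $A$. Changing the signs of the basis vectors preserves the law of this matrix. So for any of its eigenvectors $u$, the projection $\sqrt N\scp{q}{u}$ is a sum with independent random signs, and is sub-Gaussian with variance $\sum_jNq_j^2u(j)^2$. It remains to see that this variance is $1+o(1)$.

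For this, we cut the spectrum of $A$ into short intervals. If the eigenvalues of $A$ in one interval were equal, rotation invariance would make $u$ uniformly oriented in the corresponding subspace. The weights $Nq_j^2$ could then be replaced by their average over the interval, which is $1+o(1)$ by the local law. Making these eigenvalues equal is a deterministic shift of a Gaussian measure, and its cost is much smaller than the gain from concentration on the sphere.

We have not seen this argument elsewhere, but its parts have precedents. Haar rotations within groups of equal or nearby eigenvalues were used to construct quantum ergodic bases by Zelditch \cite{Zel} and by Chatterjee and Galkowski \cite{CG}. Quantum unique ergodicity for $A+\sqrt tW$, of which Lemma \ref{l:flat} is a form, was proved by dynamical methods in \cite{BYY,Ben}. We treat quadratic forms in the signs by Gaussian linearization, as in \cite{HKZ}.

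\paragraph{Step 3: Comparison.}
Since $X_E$ is a resolvent entry, the four moment method \cite{TV,EYY1} applies to it directly. We iterate the comparison to reach probabilities of size $N^{-D}$. This device is due to Erd\H{o}s and Xu \cite{EX}, and is also used in \cite{Osman}.

\subsection{Outline of the paper}

Section \ref{s:prelim} states the a priori estimates, and Appendix \ref{a:prelim} proves those that are not quoted. Sections \ref{s:gauss} and \ref{s:compare} carry out Steps 2 and 3, and Section \ref{s:main} deduces the theorems. This completes the proof for both symmetry classes.

Definition \ref{d:wigner}, like the definition in \cite{BL}, also admits complex matrices in neither class, such as those whose entries are supported on lines in $\C$. These need not have a GOE or GUE component. Appendix \ref{a:degenerate} gives a substitute for Step 2 in this case, and is not needed otherwise.

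\section{Preliminaries}\label{s:prelim}

Constants $c,C>0$ may depend on the constants of Definition \ref{d:wigner} and on parameters declared fixed, and $N$ is large in terms of these. An event holds \emph{with overwhelming probability} if, for each $D$, its probability is at least $1-N^{-D}$ for large $N$. All estimates are uniform in indices, energies and deterministic unit vectors, so we may intersect polynomially many such events. A standard Gaussian vector in $\F^n$ means one in $\R^{\beta n}$. The standard basis vectors are $e_1,\dots,e_N$.

\subsection{Local semicircle law}

For $z=E+\I\eta$ with $\eta>0$, put $G(z)=(H-z)^{-1}$ and $G_{vv'}=\scp{v}{Gv'}$. By the spectral theorem, $\eta\Im G_{vv}(E+\I\eta)$ is increasing in $\eta$. Let $\rsc$ be the semicircle law on $[-2,2]$, and $\msc$ its Stieltjes transform. Define $\gamma_k\in[-2,2]$ by $\rsc([-2,\gamma_k])=k/N$, and put $\hat k=\min(k,N+1-k)$. For $|E|,\eta\le10$, the explicit formula for $\msc$ gives
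\begin{equation}\label{e:msc}
c\le|\msc|\le1,\qquad \Im\msc\le C\sqrt{\big||E|-2\big|+\eta},\qquad \Im\msc\ge c\sqrt\eta\ \ \text{if }|E|\le2+\eta.
\end{equation}

The following standard results are \cite[Theorems 2.12 and 2.16]{BEKYY} and the rigidity theorem of \cite{EYY2,EKYY}, in the form recorded in \cite[Section 2.2]{BEKYY}.

\begin{lem}\label{l:local}
Let $H$ be a generalized Wigner matrix, let $v,v'\in\C^N$ be deterministic unit vectors, and fix $\eps>0$. With overwhelming probability, for all $|E|\le10$ and $N^{-1+\eps}\le\eta\le10$,
\begin{equation}\label{e:iso}
|G_{vv'}(z)-\msc(z)\scp{v}{v'}|\le N^\eps\bigg(\sqrt{\frac{\Im\msc(z)}{N\eta}}+\frac1{N\eta}\bigg),
\end{equation}
and for all $k$,
\begin{equation}\label{e:rigid}
|\lambda_k-\gamma_k|\le N^{-2/3+\eps}\hat k^{-1/3},\qquad N|\scp{v}{u_k}|^2\le N^\eps.
\end{equation}
\end{lem}

By the inequality of arithmetic and geometric means, \eqref{e:iso} implies
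\begin{equation}\label{e:iso2}
|\Im G_{vv}-\Im\msc|\le\frac{\Im\msc}{10}+\frac{CN^{2\eps}}{N\eta}.
\end{equation}

\subsection{Consequences of the local law}

Given a unit vector $q$, set
\begin{equation}\label{e:X}
f_E(x)=\frac1{1+N^2(x-E)^2},\qquad X_E(H)=\Im G_{qq}(E+\I/N)=N\scp{q}{f_E(H)q}.
\end{equation}
Let $w=4/\lceil N^{3/5}\rceil$. The \emph{cells} are the half-open intervals of length $w$ centered at the points $-2,-2+w,\dots,2$. The next three lemmas are proved in Appendix \ref{a:prelim}.

\begin{lem}\label{l:micro}
Let $H$ be a generalized Wigner matrix, let $v,v'$ be unit vectors, let $|E|\le3$, and fix $\eps>0$. With overwhelming probability, $|G_{vv'}(E+\I/N)|\le N^\eps$.
\end{lem}

\begin{lem}\label{l:cells}
Let $H$ be a generalized Wigner matrix and $q$ a unit vector. With overwhelming probability, the cells cover the spectrum of $H$, each cell contains at least $cN^{1/10}$ eigenvalues, and the average of $N|\scp{q}{u_k}|^2$ over the eigenvalues in any one cell is $1+O(N^{-1/100})$.
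\end{lem}

\begin{lem}\label{l:crowd}
Let $H$ be of class $\beta$, let $|E|\le3$, and fix $\eps>0$. With overwhelming probability, $\Tr f_E(H)\le\eps\log N$.
\end{lem}

\section{Gaussian divisible ensembles}\label{s:gauss}

From now on, $t=N^{-1/10}$. Let $W$ be a centered Gaussian Hermitian matrix. We say that a generalized Wigner matrix $\Ht$ is \emph{Gaussian divisible with noise $W$} if
\begin{equation}\label{e:divisible}
\Ht=A+\sqrt t\,W,
\end{equation}
where $A$ is independent of $W$ and $A/\alpha$ is a generalized Wigner matrix for some deterministic $\alpha\in[1/2,1]$. In this section $W$ is the GOE ($\beta=1$) or the GUE ($\beta=2$), with density proportional to $\exp(-\beta N\Tr W^2/4)$.

\subsection{Merging nearby eigenvalues}

\begin{lem}\label{l:flat}
Let $A$ be a deterministic real diagonal matrix. Let $J$ be a set of $n$ indices such that $|A_{ii}-A_{jj}|\le w$ for $i,j\in J$, and let $\Pi$ be the projection onto these coordinates. Let $V=\Pi V$ be a deterministic real diagonal matrix with $\Tr V=0$ and $\|V\|\le1$. Then, for any $\delta>0$, the eigenvectors $u_k$ of $A+\sqrt tW$ satisfy
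\begin{equation}\label{e:flat}
|\scp{u_k}{Vu_l}|\le\delta\big(\|\Pi u_k\|^2+\|\Pi u_l\|^2\big)\qquad\text{for all }k,l,
\end{equation}
outside an event of probability at most $CN\exp\big(-n(c\delta^2-Nw^2/t)\big)$.
\end{lem}

\begin{proof}
The spectrum is almost surely simple, and \eqref{e:flat} does not depend on the phases of the eigenvectors. We may therefore speak of the set $\mathcal B$ of matrices for which \eqref{e:flat} fails. Let $A'$ be obtained from $A$ by giving all the entries $A_{jj}$, $j\in J$, the value of one of them.

Let $O$ be an independent matrix that is Haar orthogonal ($\beta=1$) or Haar unitary ($\beta=2$) on $\F^J$, and is the identity on the other coordinates. It commutes with $A'$, so conjugation by $O$ preserves the law of $A'+\sqrt tW$. For a fixed $v\in\F^N$, we have $\scp{Ov}{VOv}=\|\Pi v\|^2\scp{\omega}{V\omega}$ with $\omega$ uniform on the unit sphere of $\F^J$. The function $\omega\mapsto\scp{\omega}{V\omega}$ is $2$-Lipschitz and has mean $\Tr V/n=0$. By L\'evy's concentration inequality on the sphere \cite{Led},
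\[
\P\big(|\scp{Ov}{VOv}|>\delta\|\Pi v\|^2\big)\le Ce^{-cn\delta^2}.
\]
Condition on $W$, and let $u_k'$ be the eigenvectors of $A'+\sqrt tW$. Apply the last bound to the vectors $u_k'\pm u_l'$, and also to $u_k'\pm\I u_l'$ if $\beta=2$. By polarization, the eigenvectors $Ou_k'$ of the conjugated matrix satisfy \eqref{e:flat} unless one of these bounds fails. Hence
\[
\P(A'+\sqrt tW\in\mathcal B)\le CN^2e^{-cn\delta^2}.
\]

The density of $A+\sqrt tW$ is $p_A(M)\propto\exp(-\beta N\Tr(M-A)^2/4t)$. Completing the square gives
\[
\int\frac{p_A^2}{p_{A'}}=\exp\Big(\frac{\beta N}{2t}\Tr(A-A')^2\Big)\le\exp\Big(\frac{nNw^2}{t}\Big).
\]
The claim follows from the Cauchy--Schwarz inequality $\int_{\mathcal B}p_A\le(\int_{\mathcal B}p_{A'})^{1/2}(\int p_A^2/p_{A'})^{1/2}$.
\end{proof}

\subsection{Randomizing the signs}

\begin{prop}\label{p:gauss}
Let $\Ht$ be of class $\beta$ and Gaussian divisible, with GOE or GUE noise according to the value of $\beta$. Fix $\theta\in(0,1)$ and $\eps,D>0$. For every unit vector $q\in\F^N$, every $|E|\le3$ and every $x\ge1$,
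\[
\P\big(X_E(\Ht)\ge x\big)\le N^\eps e^{-\beta\theta x/2}\,\E\Tr f_E(\Ht)+N^{-D}.
\]
\end{prop}

\begin{proof}
Given $A$, work in an eigenbasis of $A$ in which the coordinates $q_j$ of $q$ are nonnegative. In this basis $W$ is still a GOE or GUE matrix independent of $A$. Put
\[
B=\diag(Nq_j^2),\qquad F=f_E(\Ht),\qquad M=F^{1/2}BF^{1/2}.
\]
We first bound the norm and the trace of $M$.

Group the indices $j$ according to the cell that contains $A_{jj}/\alpha$, and let $\bar B$ be obtained from $B$ by averaging its diagonal over each group. Apply Lemma \ref{l:cells} and \eqref{e:rigid} to $A/\alpha$. With overwhelming probability, each group has $n\ge cN^{1/10}$ elements, $\|\bar B\|\le1+o(1)$, and $\|B\|\le N^{1/100}$. For such $A$, apply Lemma \ref{l:flat} to each group, with
\[
V=N^{-1/100}\,\Pi(B-\bar B),\qquad\delta=N^{-1/50}.
\]
Since $Nw^2/t\le16N^{-1/10}$ is much smaller than $\delta^2=N^{-1/25}$, each application fails with probability at most $CN\exp(-cN^{3/50})$. The projections $\Pi$ sum to the identity. Summing \eqref{e:flat} over the groups, we find that the eigenvectors of $\Ht$ satisfy
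\[
|\scp{u_k}{(B-\bar B)u_l}|\le2N^{-1/100}\qquad\text{for all }k,l.
\]
In the basis $(u_k)$, the entries of $F^{1/2}(B-\bar B)F^{1/2}$ are thus at most $2N^{-1/100}\sqrt{f_E(\lambda_k)f_E(\lambda_l)}$ in modulus. Its Hilbert--Schmidt norm and its trace are therefore at most $2N^{-1/100}\Tr F$. Also $0\le F\le1$. Together with Lemma \ref{l:crowd}, this shows that for any fixed $\eps'>0$,
\begin{equation}\label{e:M}
\Tr F\le\eps'\log N,\qquad\|M\|\le1+o(1),\qquad\Tr M\le2\Tr F
\end{equation}
on an event $\Omega$ of overwhelming probability, which depends only on $A$ and $W$.

Next, let $\xi_1,\dots,\xi_N$ be independent of each other and of $(A,W)$, and uniform on $\{\xi\in\F:|\xi|=1\}$. The matrix $\Xi=\diag(\xi_j)$ commutes with $A$. So, given $A$, the matrix $\Xi^*\Ht\Xi$ has the same law as $\Ht$. Since $\sqrt N\,\Xi q=B^{1/2}\xi$, it follows from \eqref{e:X} that $X_E(\Ht)$ has the same law as
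\[
Z=\|S\xi\|^2,\qquad\text{where }S=F^{1/2}B^{1/2}\text{ and }SS^*=M.
\]
Comparing power series gives $\E_\xi\exp(\Re\scp{v}{\xi})\le\exp(\|v\|^2/2\beta)$ for $v\in\F^N$. Let $g$ be an independent standard Gaussian vector in $\F^N$. On $\Omega$,
\[
\E_\xi e^{\beta\theta Z/2}
=\E_g\E_\xi e^{\sqrt{\beta\theta}\Re\scp{S^*g}{\xi}}
\le\E_ge^{\theta\scp{g}{Mg}/2}
=\det(1-\theta M)^{-\beta/2}\le e^{C\Tr F}.
\]
In the last step we used $\theta\|M\|\le(1+\theta)/2$ and $\Tr M\le2\Tr F$; the constant $C$ depends only on $\theta$. By \eqref{e:M}, we have $e^{C\Tr F}-1\le CN^{C\eps'}\Tr F$ on $\Omega$. Markov's inequality for $e^{\beta\theta Z/2}-1$ now yields
\[
\P(Z\ge x)\le\frac{CN^{C\eps'}\,\E\Tr F}{e^{\beta\theta x/2}-1}+\P(\Omega^c).
\]
We conclude by taking $\eps'$ small.
\end{proof}

\section{Comparison}\label{s:compare}

We regard each matrix entry as a vector in $\R^2$. Its covariance and its moments are understood in this sense.

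\begin{lem}\label{l:match}
Let $H$ be a generalized Wigner matrix. Let $W$ be a centered Gaussian Hermitian matrix with independent entries $(W_{ij})_{i\le j}$, such that $\Cov(W_{ij})\le C_0\Cov(h_{ij})$ for a fixed $C_0$ and $\sum_i\E|W_{ij}|^2$ does not depend on $j$. Then there is a generalized Wigner matrix $\Ht$, Gaussian divisible with noise $W$, such that $\tilde h_{ij}$ and $h_{ij}$ have the same moments up to order three, and their fourth moments differ by $O(tN^{-2})$.
\end{lem}

\begin{proof}
Put $s=C_0t$. Let $\zeta_{ij}$ equal $(1-s)^{-1}$ with probability $(1-s)^3$, and $0$ otherwise, so that
\[
\E\zeta_{ij}^2=1-s,\qquad\E\zeta_{ij}^3=1,\qquad\E\zeta_{ij}^4=1+O(t).
\]
Let $g_{ij}$ be a centered Gaussian with covariance $s\Cov(h_{ij})-t\Cov(W_{ij})$. Take all these variables independent of each other and of $H$ and $W$, and set $A_{ij}=\zeta_{ij}h_{ij}+g_{ij}$ for $i\le j$. Then $\tilde h_{ij}=A_{ij}+\sqrt tW_{ij}$ is the sum of $\zeta_{ij}h_{ij}$ and an independent Gaussian with covariance $s\Cov(h_{ij})$. This gives the claims about moments. Finally, $\E|A_{ij}|^2=\sigma_{ij}^2-t\E|W_{ij}|^2$, so $A/\alpha$ is a generalized Wigner matrix for $\alpha^2=1-t\sum_i\E|W_{ij}|^2$.
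\end{proof}

If $H$ is of class $\beta$, we may take $W$ to be the GOE or the GUE, and $\Ht$ is then also of class $\beta$.

\begin{prop}\label{p:compare}
Let $H$ and $\Ht$ be as in Lemma \ref{l:match}, and fix $D>0$. There is $K=K(D)$ such that, for every unit vector $q$, every $|E|\le3$ and every $x\in\R$,
\[
\P\big(X_E(H)\ge x+K\big)\le2\,\P\big(X_E(\Ht)\ge x\big)+N^{-D}.
\]
\end{prop}

\begin{proof}
Take $H$ and $\Ht$ independent. Replace the entries of $\Ht$ on and above the diagonal by those of $H$, one at a time. This produces Hermitian matrices $H^\gamma$, all of which satisfy Definition \ref{d:wigner} with common constants. Put
\[
p(x)=\max_\gamma\P\big(X_E(H^\gamma)\ge x\big).
\]
Let $\chi\colon\R\to[0,1]$ be a translate of a fixed smooth function, equal to $0$ on $(-\infty,x+1]$ and to $1$ on $[x+2,\infty)$.

Consider the step that changes the entry $(i,j)$. Let $Q(y)$ be the matrix with $y$ in that position, $\bar y$ in position $(j,i)$, and the other entries as in this step; if $i=j$, then $y$ is real. Thus $H^{\gamma-1}=Q(\tilde h_{ij})$ and $H^\gamma=Q(h_{ij})$. Define
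\[
\phi(y)=\chi\big(X_E(Q(y))\big),\qquad
\Gamma(y)=\max_{v,v'\in\{q,e_i,e_j\}}\big|\scp{v}{(Q(y)-E-\I/N)^{-1}v'}\big|.
\]
Let $\eps=10^{-3}$ and $\mathcal D=\{|y|\le N^{-1/4}\}$. With overwhelming probability, $h_{ij},\tilde h_{ij}\in\mathcal D$ by the moment bounds, and $\Gamma(h_{ij})\le N^\eps$ by Lemma \ref{l:micro}. The resolvent identity gives
\[
\Gamma(y')\le\Gamma(y)+2|y-y'|\,\Gamma(y)\Gamma(y').
\]
So the event $\Omega=\{\Gamma\le2N^\eps\text{ on }\mathcal D\}$ holds with overwhelming probability. It is independent of $h_{ij}$ and $\tilde h_{ij}$.

A derivative of order $k$ of $X_E(Q(y))$ in $(\Re y,\Im y)$ is bounded by $C_k\Gamma(y)^{k+1}$. Hence, on $\Omega$, the derivatives of $\phi$ up to order five are $O(N^{10\eps})$ on $\mathcal D$, and $X_E(Q(y))$ varies by less than $1$ on $\mathcal D$. In particular, on $\Omega$ the function $\phi$ vanishes identically on $\mathcal D$ unless the event
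\[
\Omega'=\{X_E(Q(y))\ge x\text{ for all }y\in\mathcal D\}
\]
occurs. This event is also independent of $h_{ij}$ and $\tilde h_{ij}$, and $\P(\Omega')\le p(x)+\P(h_{ij}\notin\mathcal D)$.

On $\Omega\cap\Omega'$, expand $\phi$ around $0$ to fourth order. The terms of order at most three have the same expectation for $h_{ij}$ and $\tilde h_{ij}$. The event $\Omega^c$, and the event that one of the two entries lies outside $\mathcal D$, contribute less than any power of $N$, since $|\phi|\le1$ and the entries have bounded moments. Therefore
\[
|\E\phi(h_{ij})-\E\phi(\tilde h_{ij})|\le CN^{10\eps}\big(tN^{-2}+N^{-5/2}\big)p(x)+N^{-D-3}.
\]
Summing over the at most $N^2$ steps that lead from $\Ht$ to any $H^\gamma$, we obtain
\[
p(x+2)\le\P\big(X_E(\Ht)\ge x\big)+N^{-1/20}p(x)+N^{-D-1}.
\]
This holds for every $x$. Iterating it $k=\lceil20(D+1)\rceil$ times and using $p\le1$ proves the claim with $K=2k$.
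\end{proof}

\section{Proofs of main results}\label{s:main}

Let $J$ be an interval and $\eps\in(0,1)$. If $N|\scp{q}{u_\ell}|^2\ge x$, then \eqref{e:X} shows that $X_E(H)\ge(1-\eps)x$ whenever $|E-\lambda_\ell|\le\eps/N$. By Markov's inequality and Fubini's theorem,
\begin{equation}\label{e:reduce}
\P\Big(\exists\,\ell:\ \big[\lambda_\ell-\tfrac\eps N,\lambda_\ell+\tfrac\eps N\big]\subset J,\ N|\scp{q}{u_\ell}|^2\ge x\Big)\le\frac N{2\eps}\int_J\P\big(X_E(H)\ge(1-\eps)x\big)\,dE.
\end{equation}

\subsection{Proof of Theorem \ref{t:rate}}

Let $J=[-2-N^{-3/5},2+N^{-3/5}]$. Suppose first that $H$ is of class $\beta$. If $H$ is real, we may assume that $q$ is real, by treating its real and imaginary parts separately. Take $\Ht$ from Lemma \ref{l:match}, with GOE or GUE noise. Proposition \ref{p:gauss} and the trivial bound $\Tr f_E(\Ht)\le N$ give a constant $C_1=C_1(D)$ such that
\begin{equation}\label{e:divtail}
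\P\big(X_E(\Ht)\ge C_1\log N\big)\le N^{-D-2}\qquad\text{for }E\in J.
\end{equation}
If $H$ is in neither class, apply Lemma \ref{l:match} with $\Cov(W_{ij})=\Cov(h_{ij})/(N\sigma_{ij}^2)$. Then \eqref{e:divtail} follows from Proposition \ref{p:degenerate}.

By Proposition \ref{p:compare}, we have $\P(X_E(H)\ge2C_1\log N)\le3N^{-D-2}$ for $E\in J$. Rigidity \eqref{e:rigid} places all eigenvalues in $J$, at distance at least $1/N$ from its endpoints, with overwhelming probability. So \eqref{e:reduce} with $\eps=1/2$ yields
\[
\P\Big(\max_\ell N|\scp{q}{u_\ell}|^2\ge4C_1\log N\Big)\le CN^{-D-1}.
\]
This proves the second claim. The first follows from a union bound over $q=e_1,\dots,e_N$. Bounded values of $N$ are covered by enlarging $C$. \qed

\subsection{Proof of Theorem \ref{t:tail}}

Fix a small $\eps>0$, and put $r=2N^{-2/3+\eps}\hat\ell^{-1/3}$ and $J=[\gamma_\ell-r,\gamma_\ell+r]$. Combine \eqref{e:rigid}, \eqref{e:reduce}, Proposition \ref{p:compare} and Proposition \ref{p:gauss} with $\theta=1-\eps$. For any fixed $D$, this gives
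\[
\P\big(N|\scp{q}{u_\ell}|^2\ge a\log N\big)\le CN^{\eps-(1-\eps)^2\beta a/2}\,\E\mathcal N+N^{-D},
\qquad\mathcal N=N\int_J\Tr f_E(\Ht)\,dE.
\]
The quantity $N\int_Jf_E(\lambda)\,dE$ is always at most $\pi$. If $|\lambda-\gamma_\ell|\ge2r$, it is at most $8r^2/(\lambda-\gamma_\ell)^2$, because $Nr\ge1$. Hence it is at most $Cr^2/((\lambda-\gamma_\ell)^2+r^2)$ for all $\lambda$. By \eqref{e:iso2}, with overwhelming probability,
\[
\mathcal N\le Cr\Im\Tr(\Ht-\gamma_\ell-\I r)^{-1}\le CNr\Im\msc(\gamma_\ell+\I r)+CN^{2\eps}\le CN^{2\eps}.
\]
The last step uses \eqref{e:msc} and $2-|\gamma_\ell|+r\le CN^\eps(\hat\ell/N)^{2/3}$. Since $\mathcal N\le\pi N$ always, we get $\E\mathcal N\le CN^{2\eps}$. As $\eps$ and $D$ are arbitrary, the theorem follows. \qed

\appendix

\section{Preliminary estimates}\label{a:prelim}

\begin{proof}[Proof of Lemma \ref{l:micro}]
Let $z=E+\I/N$ and $z'=E+\I\eta$, with $\eta=N^{-1+\eps/2}$. By \eqref{e:iso} with a smaller $\eps$, the entries $G_{vv}$, $G_{v'v'}$ and $G_{vv'}$ are bounded by $2$ at $z'$. For real $\lambda$ we have $|\lambda-z'|\le N\eta|\lambda-z|$. The Cauchy--Schwarz inequality then gives
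\[
|G_{vv'}(z)-G_{vv'}(z')|\le N\eta^2\sum_k\frac{|\scp{v}{u_k}\scp{u_k}{v'}|}{|\lambda_k-z'|^2}\le N\eta\sqrt{\Im G_{vv}(z')\Im G_{v'v'}(z')}\le2N^{\eps/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:cells}]
The cells cover the spectrum by \eqref{e:rigid}. Fix a cell $I$ with endpoints $E_\pm$, and put $\eta=wN^{-1/50}$ and $r=\sqrt{w\eta}=wN^{-1/100}$. If $d$ is the distance from a real $\lambda$ to $\{E_-,E_+\}$, then
\[
\bigg|\mathbf 1_I(\lambda)-\frac1\pi\int_I\frac{\eta\,dE}{(\lambda-E)^2+\eta^2}\bigg|\le\min\Big(1,\frac{w\eta}{d^2}\Big)\le\frac{2r^2}{d^2+r^2}.
\]
Indeed, the left side is at most $w\eta/(\pi d^2)$ if $\lambda\notin I$. It is at most $2\eta/(\pi d)$ if $\lambda\in I$, and in that case $d\le w/2$. So every probability measure $\mu$, with Stieltjes transform $m_\mu$, satisfies
\begin{equation}\label{e:smooth}
\bigg|\mu(I)-\frac1\pi\int_I\Im m_\mu(E+\I\eta)\,dE\bigg|\le2r\sum_\pm\Im m_\mu(E_\pm+\I r).
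\end{equation}

Let $\varrho=\rsc(I)/w$. The square root behavior of $\rsc$ and \eqref{e:msc} give $\varrho\ge c\sqrt w$, and $\Im\msc\le C\varrho$ at all the points appearing in \eqref{e:smooth}. Since $N\eta\varrho\ge cN^{2/25}$, the local law \eqref{e:iso} gives $|G_{vv}-\msc|\le N^{-1/100}\varrho$ at these points, for any given unit vector $v$. Apply \eqref{e:smooth} to $\rsc$ and to $\sum_k|\scp{v}{u_k}|^2\delta_{\lambda_k}$, whose Stieltjes transform is $G_{vv}$. We obtain
\[
\sum_{k:\lambda_k\in I}|\scp{v}{u_k}|^2=\big(1+O(N^{-1/100})\big)\rsc(I).
\]
Summing over $v=e_1,\dots,e_N$ shows that $I$ contains $(1+O(N^{-1/100}))N\rsc(I)\ge cNw^{3/2}$ eigenvalues. Taking $v=q$ then gives the claim about averages.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:crowd}]
Put $T=\eps\log N$. For an index $i$, let $H^{(i)}$ be the minor with row and column $i$ removed, let $F=f_E(H^{(i)})$, and let $h=(\sqrt Nh_{ji})_{j\ne i}$. At $z=E+\I/N$, the Schur complement formula gives $|\Im(1/G_{ii})|\ge\scp{h}{Fh}$, and so $\Im G_{ii}\le1/\scp{h}{Fh}$. The superlevel sets of $f_E$ are intervals and $f_E\le1$, so interlacing gives $\Tr F\ge\Tr f_E(H)-1$. Since $\Tr f_E(H)=N^{-1}\sum_i\Im G_{ii}$, the inequality $\Tr f_E(H)>T$ forces
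\[
T\scp{h}{Fh}<1\quad\text{and}\quad\Tr F\ge T-1\qquad\text{for some }i.
\]
Moreover, $\max_jF_{jj}\le CN^{-1/2}$ with overwhelming probability. To see this, take $\eta=N^{-1/2}$ and note that $F_{jj}\le\eta\Im G^{(i)}_{jj}(E+\I\eta)$, where $G^{(i)}$ is the resolvent of the minor. The entry $G^{(i)}_{jj}=G_{jj}-G_{ji}G_{ij}/G_{ii}$ is bounded by \eqref{e:iso} and \eqref{e:msc}.

Condition on a minor with $\Tr F\ge T-1$ and $\max_jF_{jj}\le CN^{-1/2}$. Let $g$ be a standard Gaussian vector in $\F^{N-1}$, and put $y=\sqrt TF^{1/2}g$. Then
\[
\P\big(T\scp{h}{Fh}<1\big)\le2\,\E_he^{-T\scp{h}{Fh}/2}=2\,\E_g\prod_j\E_he^{\I\Re(\bar y_jh_j)}.
\]
Because $H$ is of class $\beta$ and the $h_j$ have bounded third moments, a Taylor expansion bounds the modulus of the $j$-th factor by $e^{-c|y_j|^2}$ when $|y_j|\le c_0$, for some constant $c_0>0$. Each $y_j$ is a centered Gaussian with $\E|y_j|^2\le CTN^{-1/2}$, so $\max_j|y_j|\le c_0$ with overwhelming probability. Finally, since $1+2cTx\ge(1+2cT)^x$ for $x\in[0,1]$,
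\[
\E_ge^{-c\|y\|^2}=\det(1+2cTF)^{-\beta/2}\le(1+2cT)^{-(T-1)/2}.
\]
This is smaller than any power of $N$. A union bound over $i$ finishes the proof.
\end{proof}

\section{Degenerate Hermitian entries}\label{a:degenerate}

When the noise has no rotational symmetry, we use the random characteristics of von Soosten and Warzel \cite{vSW}. See \cite{CL} for the use of a resolvent flow to prove optimal delocalization.

\begin{prop}\label{p:degenerate}
Let $\Ht$ be Gaussian divisible with noise $W$, where the $(W_{ij})_{i\le j}$ are independent and $\E|W_{ij}|^2=1/N$. For each $D>0$ there is $C$ such that $\P(X_E(\Ht)\ge C\log N)\le N^{-D}$ for all unit vectors $q$ and all $|E|\le2+N^{-3/5}$.
\end{prop}

\begin{proof}
Let $W_s$ be a matrix Brownian motion, independent of $A$, with $W_1$ distributed as $W$. Put $H_s=A+W_s$ for $s\le t$, so that we may take $\Ht=H_t$. Let $G_s$ be the resolvent of $H_s$, and $m_s=N^{-1}\Tr G_s$. A \emph{characteristic} is a solution of $\dot z_s=-m_s(z_s)$. Along it, write
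\[
\eta_s=\Im z_s,\qquad\rho_s=\Im m_s(z_s)=-\dot\eta_s,\qquad n_s=N\eta_s\rho_s,\qquad Y_s^v=\Im\scp{v}{G_s(z_s)v}.
\]
Here $v$ ranges over $\{q,e_1,\dots,e_N\}$. Note that $\rho_s$ is the average of the $Y_s^{e_i}$.

\emph{Deterministic starting points.} By It\^o's formula, $G=G_s(z_s)$ satisfies
\[
dG=-G\,dW_s\,G+GRG\,ds,\qquad R_{ij}=\mathbf 1_{i\ne j}\,\E[W_{ij}^2]\,G_{ji},
\]
since the term $m_sG^2\,ds$ is cancelled by the motion of $z_s$. We have $\|R\|\le N^{-1}\|G\|_{\mathrm{HS}}=(\rho_s/N\eta_s)^{1/2}$ and $\|Gv\|^2=\|G^*v\|^2=Y_s^v/\eta_s$. Also $\E|\scp{x}{Wy}|^2\le2\|x\|^2\|y\|^2/N$ for deterministic $x,y$. Therefore $d\log Y^v=d\mathcal M+b\,ds$, where $\mathcal M$ is a local martingale starting at $0$ and
\begin{equation}\label{e:ito}
d\langle\mathcal M\rangle\le2n_s^{-1}\,|d\log\eta_s|,\qquad|b|\,ds\le\big(n_s^{-1/2}+n_s^{-1}\big)\,|d\log\eta_s|.
\end{equation}
Put $L=64(D+23)\log N$. Stop at the first time $\tau$ at which $s=t$, or $n_s\le L$, or some ratio $Y_s^v/Y_0^v$ leaves $(1/2,2)$. If $\tau>0$, then $n_s\ge L\eta_s/(4\eta_\tau)$ for $s\le\tau$. Hence \eqref{e:ito} gives $\langle\mathcal M\rangle_\tau\le8/L$ and $\int_0^\tau|b|\,ds=o(1)$. By the exponential martingale inequality, $\sup_{s\le\tau}|\mathcal M_s|<1/2$ outside an event of probability $2e^{-L/64}$. Since $1/2<\log2$, a union bound shows that with probability at least $1-N^{-D-1}$, the third stopping condition occurs for no starting point in the grid
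\[
N^{-10}(\mathbb Z+\I\mathbb Z)\cap\{|z|\le5,\ \Im z>0\}.
\]
We work on this event. We also assume the conclusions of Lemma \ref{l:local} for $A/\alpha$ and $\Ht$, with $\eps=1/100$, for the vectors $v$ above. Finally, we assume that all entries of $W_s$ stay below $N^{-1/2}$ in modulus for $s\le t$, which has overwhelming probability by the reflection principle. In particular, $N^{-1}\Tr H_s^2\le C$ for $s\le t$.

\emph{Prescribed endpoints.} For $\eta\in[1/N,1]$, solve the equation backward from $z_t=E+\I\eta$. The solution has $\eta_s\ge\eta$ and depends continuously on $\eta$. Since $|m_s|^2\le\rho_s/\eta_s\le\eta_s^{-2}$, we have $\eta_0\le2$ and
\[
\int_0^t|\dot z_s|\,ds\le\big(t\log(\eta_0/\eta)\big)^{1/2}\le1.
\]
Thus $|z_s|\le4$. Call $\eta$ \emph{admissible} if $\min_{s\le t}n_s\ge2L$. We claim that in this case
\begin{equation}\label{e:ratio}
Y_s^v/Y_0^v\in[1/3,3]\quad\text{and}\quad\rho_s/\rho_0\in[1/3,3]\qquad\text{for all }s\le t.
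\end{equation}
Let $z_s'$ be the characteristic started at a grid point nearest to $z_0$, and use primes for the associated quantities. The inequality
\[
|m_s(z_s)-m_s(z_s')|\le\tfrac12|z_s-z_s'|\big(\rho_s/\eta_s+\rho_s'/\eta_s'\big)
\]
shows that $|z_s-z_s'|^2\eta_s\eta_s'$ is nonincreasing. So $|z_s-z_s'|\le CN^{-9}$ as long as $\eta_s'\ge1/(2N)$, and hence for all $s\le t$. The Poisson kernels at $z_s$ and $z_s'$ then agree up to a factor $1+o(1)$, and so do the quantities $Y_s^v$ and $n_s$. Thus $n_s'>L$ throughout, the grid characteristic is stopped only at time $t$, and \eqref{e:ratio} follows.

\emph{Conclusion.} The value $\eta=1$ is admissible, because Jensen's inequality gives $\rho_s\ge\eta_s/(N^{-1}\Tr|H_s-z_s|^2)\ge c$ in that case. Consider the characteristic for the smallest admissible value $\eta_*$. Either $\eta_*=1/N$, or $\min_sn_s=2L$; in the second case $n_t\le18L$ by \eqref{e:ratio}.

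The function $\eta\mapsto N\eta\Im m_t(E+\I\eta)$ is increasing. By \eqref{e:iso2} and \eqref{e:msc}, it is at least $cN^{1/10}$ at $\eta=N^{-3/5}$. So $\eta_*\le N^{-3/5}$ in both cases. From $n_t\ge2L$ and \eqref{e:ratio}, we obtain in turn
\[
\rho_0\ge N^{-2/5},\qquad\eta_0\ge t\rho_0/3\ge N^{-1/2}/3,\qquad n_0\ge N^{1/10}/3.
\]
We may therefore apply \eqref{e:iso2} to $A/\alpha$ at $z_0/\alpha$. With $\mu=\alpha^{-1}\Im\msc(z_0/\alpha)\le2$, it gives $|Y_0^v-\mu|\le\mu/10+o(\rho_0)$ for each $v$. Averaging over $v=e_i$ gives the same bound for $\rho_0$. Hence $Y_0^q\le2\rho_0\le C$.

If $\eta_*=1/N$, then $n_t=\rho_t\le C$, so $n_t\le18L$ in either case. By monotonicity of $\eta\Im G_{qq}$ and \eqref{e:ratio},
\[
X_E(\Ht)\le N\eta_*Y_t^q\le6N\eta_*\rho_0\le18n_t\le C\log N.\qedhere
\]
\end{proof}

\end{document}
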